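\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\Mt}{\widetilde{M}}

\begin{document}

\title{Geometric Limits of Screw Motions and the Escape Rate in Positive Ricci Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every finitely generated virtually nilpotent group is the fundamental group of an open manifold of positive Ricci curvature whose universal cover is conic at infinity. When the group is nontrivial, torsion-free and nilpotent, for instance $\ZZ$, the manifold has escape rate $1/2$. This answers a question of Pan in the negative. It also shows that the escape rate hypothesis cannot be removed from his theorem that conic universal covers have virtually abelian deck groups. The examples are built from groups of screw motions whose geometric limits are disconnected.
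\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{Milnor}, J. Milnor showed that under nonnegative Ricci curvature every finitely generated subgroup of the fundamental group has polynomial growth. Such a group is virtually nilpotent \cite{Gromov}, and by work of Wei \cite{Wei} and Wilking \cite{Wilking} every finitely generated virtually nilpotent group occurs. Under nonnegative sectional curvature, the fundamental group is virtually abelian \cite{CG}. One would like to know which large-scale features of sectional curvature account for the difference.

J. Pan has studied two candidates. The first is that shortest loops stay near the base point. He measured this by the \emph{escape rate} $E(M,p)\in[0,1/2]$, and proved that a small escape rate makes $\pi_1(M)$ virtually abelian \cite{Pan21,Pan22}. The second is that the universal cover $\Mt$ is \emph{conic at infinity}, meaning that its asymptotic cones are metric cones. This too makes $\pi_1(M)$ virtually abelian, provided that the cross-sections are all close to a fixed space \cite{Pan25}, or that $E(M,p)\neq1/2$ \cite[Theorem A(1)]{Pan24}. Again assuming $E(M,p)\neq 1/2$, he bounded the nilpotency step by the Hausdorff dimension of an orbit in an asymptotic cone \cite{Pan26}. For more recent results on virtual abelianness, see \cite{Huang,NPZ}.

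Two questions about an open manifold $M$ with $\Ric\ge0$ are raised in \cite[Question 0.1 and the paragraph before it]{Pan24}.
\begin{itemize}
\item[(Q1)] If $\pi_1(M)$ is finitely generated, is $E(M,p)<1/2$? This is left open there even for $\pi_1(M)=\ZZ$.
\item[(Q2)] If $\Mt$ is conic at infinity, is $\pi_1(M)$ virtually abelian whatever the escape rate?
\end{itemize}
Infinite generation forces $E=1/2$ \cite{Sormani}, so the counterexamples to Milnor's conjecture in \cite{BNS,WY} have escape rate $1/2$. Their groups are infinitely generated and abelian, so they decide neither question.

We answer both questions negatively. In fact, a conic universal cover puts no restriction on a finitely generated fundamental group beyond virtual nilpotency. The precise statements are Theorem \ref{main} and its corollaries, in Section \ref{infinity}. Our covers do not have Euclidean volume growth, and we make no claim about that case.

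The starting point is the method of Baik and Clavier \cite{BC}. To find the geometric limit of groups of rotations whose centres escape to infinity, they parametrize each group by points on a large circle through the origin. The circle straightens to a line, and their Reduction Lemma carries the limit back to the group. We use the same parametrization in several planes at once, and find a single helix converging to a lattice of parallel lines. Near one strand, the screw motion is almost a translation. Hence a manifold on which a group acts by translations near infinity can be inserted along the helix. We do this at infinitely many scales.

The sections are arranged as follows.

Section 2. We recall the definitions and the Reduction Lemma, and fix notation.

Section 3. We describe the construction informally.

Section 4. We show how to remove negative Ricci curvature that decays faster than quadratically.

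Section 5. We compute the geometric limit of the helices.

Sections 6 and 7. We build a block that turns screw motions back into translations, and glue infinitely many blocks.

Section 8. We find all asymptotic cones and the escape rate.

Section 9. We list some remaining questions.

\textbf{Credits.} That cyclic groups can converge geometrically to groups of higher rank is J\o rgensen's discovery; see \cite{JM}, and \cite{MP} for higher dimensions. Slowly varying cones are used in \cite{CN}. From Bru\`e, Naber and Semola \cite{BNS} come the ideas of closing and reopening a cone with the help of a small sphere, and of placing each stage away from the axis of the next. Shrinking a nilpotent group at graded rates is due to Wei \cite{Wei}. Formula \eqref{KK} is a standard Kaluza--Klein computation.

\section{Preliminaries}

\subsection{Asymptotic cones and the escape rate}

A manifold is \emph{open} if it is complete, connected and noncompact. An \emph{asymptotic cone} of $\Mt$ is a pointed Gromov--Hausdorff limit of $(\Lambda^{-1}\Mt,\tilde p)$ along a sequence $\Lambda\to\infty$. We call $\Mt$ \emph{conic at infinity} if each such limit is a metric cone with the base point as a vertex.

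\begin{defn}
For $\gamma\in\pi_1(M,p)$, let $|\gamma|$ be the length of a shortest loop in $\gamma$, and let $\operatorname{size}(\gamma)$ be the least radius of a closed ball about $p$ containing such a loop. If $\pi_1(M)$ is infinite, the escape rate is
\[
E(M,p)=\limsup_{|\gamma|\to\infty}\frac{\operatorname{size}(\gamma)}{|\gamma|}\le\frac12 .
\]
\end{defn}

For $0<s\le1$, let $\Cone_s$ be $\RR^k\times\RR^m$ with the metric $|dt|^2+dr^2+s^2r^2g_{S^{m-1}}$, and let $\Cone_0=\RR^k\times[0,\infty)$. Pointed at the origin, these are metric cones, and $\Cone_1$ is Euclidean.

\subsection{Limits of closed sets}

Closed subsets $F_i$ of a Euclidean space converge to $F$ in the Chabauty topology if every point of $F$ is a limit of points $x_i\in F_i$, and every subsequential limit of such points lies in $F$. We need the following case of \cite[Proposition 4.1 and Remark 4.5]{BC}.

\begin{lem}[Baik--Clavier's Reduction Lemma]\label{red}
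Let $\varphi_i:U_i\to\RR^{b}$ be continuous maps on closed sets $U_i\subset\RR^a$, where each compact set lies in $U_i$ for large $i$. Suppose that $\varphi_i\to\varphi$ uniformly on compact sets, that $\varphi$ is proper, and that $\bigcup_i\varphi_i^{-1}(S)$ is bounded for every bounded $S$. If closed sets $F_i\subset U_i$ converge to $F$, then $\varphi_i(F_i)$ converges to $\varphi(F)$.
\end{lem}

\subsection{The group and the constants}

Let $\Gamma$ be a nontrivial finitely generated torsion-free nilpotent group. By Malcev's theorem \cite[Chapter II]{Rag}, it is a cocompact lattice in a simply connected nilpotent Lie group $G$, of dimension $k\ge1$. Choose a basis $e_1,\dots,e_k$ of the Lie algebra such that $[e_a,e_b]$ involves only vectors $e_d$ with $d>\max(a,b)$. Put $w_a=5^a$ and $w=\sum_a w_a$. Then
\begin{equation}\label{weights}
w_d\ge w_a+w_b+15\quad\text{whenever $e_d$ occurs in $[e_a,e_b]$.}
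\end{equation}

Throughout, $K$ is a large integer,
\[
T=\log K,\qquad D=\operatorname{diag}(K^{-w_1},\dots,K^{-w_k}).
\]
The letter $c\geq 1$ and the symbol $O(\cdot)$ refer to constants independent of $K$. We fix a smooth function $\eta:\RR\to[0,1]$ equal to $0$ on $(-\infty,1/3]$ and to $1$ on $[2/3,\infty)$.

\section{Overview for $\Mt$}

This section is not used in the proofs.

A left-invariant metric on $G$ looks flat only up to a certain scale. To keep it looking flat at larger scales, one must shrink the commutator directions at a definite rate. If this is done by warping, as in \cite{Wei}, the shrinking survives in the asymptotic cones, and they are not metric cones.

We shrink by coiling instead. Wind a line into a helix of radius about $K$, with strands $2\pi$ apart. A point moving along it at unit speed advances along the axis at speed only $K^{-w_a}$. The ambient space stays flat, so this costs nothing in the asymptotic cones.

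After coiling, the group acts by screw motions. To repeat the step we must remove their rotational part. We close the cone around the axis until its spherical cross-section is tiny, switch the rotation off, and reopen the cone. During this step only the spaces $\Cone_s$ are visible.

One such cycle multiplies the scale by about $K^8$. By \eqref{weights}, it leaves $G$ flatter than before, relative to the new scale. It also creates a small amount of negative Ricci curvature, which we remove at the end.

\section{The key proposition}

\begin{prop}[Repair Lemma]\label{repair}
Let $n\ge3$, $c\ge1$ and $\epsilon_0=1/(2c^2n^2)$. Let $g$ be a metric on an $n$-manifold, and let $\varrho\ge1/c$ be a smooth function with
\[
|\nabla\varrho|\le c,\qquad 1\le\varrho^2\Delta\log\varrho\le c,\qquad
\varrho^2\Ric\ge-\frac{\epsilon_0}{4},\qquad
\liminf_{\varrho\to\infty}\varrho^2\Ric\ge0 .
\]
Then there are $\lambda_0>0$ and a smooth decreasing function $f:(0,\infty)\to(0,\infty)$ such that
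\begin{itemize}
\item[(1)] $\sqrt\tau f(\tau)$ is increasing, and $\tau f'(\tau)/f(\tau)\to0$ as $\tau\to\infty$;
\item[(2)] the metric $f(\varrho)^2g+\lambda_0^2f(\varrho)^{2-n}g_{S^2}$ has positive Ricci curvature.
\end{itemize}
\end{prop}

\begin{proof}
Let $\psi$ be a function, $\hat g=e^{2\psi}g$ and $h=e^{-(n-2)\psi/2}$. The conformal change formulas give
\begin{align*}
\Ric_{\hat g}&=\Ric_g-(n-2)(\nabla^2\psi-d\psi^2)-(\Delta\psi+(n-2)|d\psi|^2)g,\\
-2h^{-1}\hat\nabla^2h&=(n-2)(\nabla^2\psi-2d\psi^2+|d\psi|^2g)-\tfrac12(n-2)^2d\psi^2 .
\end{align*}
The horizontal Ricci tensor of the warped product $\hat g+\lambda_0^2h^2g_{S^2}$ is the sum of these, namely
\begin{equation}\label{KK}
\Ric_g-(\Delta\psi)g-\tfrac12n(n-2)\,d\psi^2 .
\end{equation}
The mixed terms vanish, and the eigenvalue along $S^2$ is
\begin{equation}\label{KK2}
e^{-2\psi}\big(\lambda_0^{-2}e^{n\psi}+\tfrac12(n-2)\Delta\psi\big).
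\end{equation}

Choose a smooth nonincreasing function $\epsilon:\RR\to(0,\epsilon_0/3]$, tending to $0$ at $+\infty$, with $\varrho^2\Ric\ge-\epsilon(\log\varrho)$. Set
\[
\mu(u)=3\epsilon_0\int_0^\infty\epsilon(u-x)e^{-\epsilon_0x}\,dx,\qquad
f(\tau)=\exp\Big(-\int_0^{\log\tau}\mu\Big).
\]
Then $3\epsilon\le\mu\le\epsilon_0$ and $\mu\to0$ at $+\infty$, which gives (1). Also $\mu'=\epsilon_0(3\epsilon-\mu)\in[-\epsilon_0\mu,0]$.

Take $\psi=\log f(\varrho)$, so that $-\Delta\psi=\mu\,\Delta\log\varrho+\mu'|d\log\varrho|^2$. The tensor \eqref{KK} is at least
\[
\varrho^{-2}\big(-\epsilon+\mu-c^2\epsilon_0\mu-\tfrac12n^2c^2\epsilon_0\mu\big)g\ \ge\ \varrho^{-2}(\mu/2-\epsilon)g\ >0 .
\]
Finally, $\Delta\psi\ge-c\epsilon_0\varrho^{-2}$. The function $\tau^2f(\tau)^n$ is increasing, so $\varrho^2e^{n\psi}$ has a positive lower bound. Hence \eqref{KK2} is positive for small $\lambda_0$.
\end{proof}

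\section{Limits of helices in the Chabauty topology}

In this section the constants depend only on $k$. Let $V=\RR^k\times\CC^w$, with coordinates $t=(t_a)$ and $x=(x_{a,l})$, where $1\le a\le k$ and $1\le l\le w_a$. Let $z\in\RR^k$ act by the screw motion
\[
t\mapsto t+Dz,\qquad x_{a,l}\mapsto e^{iK^{-l}z_a}x_{a,l}.
\]
This action is free, proper and isometric. Let $o$ be the point with $t=0$ and all $x_{a,l}=K$, and let $O_K$ be its orbit.

\subsection{The limit orbit}

\begin{prop}\label{helix}
As $K\to\infty$, the sets $O_K-o$ converge to
\[
O_\infty=\{(t,i\theta):\ \theta_{a,1}\in\RR,\ \ \theta_{a,l}\in2\pi\ZZ\ (l\ge2),\ \ t_a\in2\pi\ZZ\}\cong\RR^k\times(2\pi\ZZ)^w .
\]
\end{prop}

\begin{proof}
On $U_K=\{(t,\theta)\in\RR^k\times\RR^w:|\theta_{a,l}|\le\pi K\}$ define
\[
\varphi_K(t,\theta)=\big(t,\ K(e^{i\theta_{a,l}/K}-1)\big).
\]
These maps converge to $\varphi(t,\theta)=(t,i\theta)$ uniformly on compact sets, and $|\varphi_K(t,\theta)|\ge\frac2\pi|(t,\theta)|$. So Lemma \ref{red} applies to them.

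Write $\theta_{a,w_a+1}=t_a$. The point $\varphi_K(t,\theta)$ lies in $O_K-o$ exactly when
\[
\theta_{a,l}=K^{1-l}z_a+2\pi Kn_{a,l}\qquad(1\le l\le w_a+1)
\]
for some $z$ and some integers $n_{a,l}$ with $n_{a,w_a+1}=0$. The map $(n_{a,l})\mapsto(Kn_{a,l+1}-n_{a,l})$ is a bijection of $\ZZ^w$. Hence the condition is equivalent to
\begin{equation}\label{lattice}
\theta_{a,l+1}-K^{-1}\theta_{a,l}\in2\pi\ZZ\qquad(1\le l\le w_a).
\end{equation}
The solutions of \eqref{lattice} form the preimage of $\varphi^{-1}(O_\infty)$ under a linear map that tends to the identity. They therefore converge to $\varphi^{-1}(O_\infty)$, and Lemma \ref{red} finishes the proof.
\end{proof}

\subsection{A tube around the orbit}

Let $V'\subset V$ be the subspace where $\operatorname{Im}x_{a,1}=0$ for all $a$. It has dimension $2w$.

\begin{lem}\label{tube}
For large $K$, the map $\Theta(z,v)=z\cdot(o+v)$ embeds $\RR^k\times\{v\in V':|v|\le3\}$ in $V$. The induced metric is $|dz|^2+|dv|^2+O(1/K)$ in $C^2$.
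\end{lem}

\begin{proof}
The induced metric does not depend on $z$, and
\[
d\Theta_{(0,v)}(\dot z,\dot v)=\dot v+\big(D\dot z,\ iK^{-l}\dot z_a(K+v_{a,l})\big).
\]
This gives the second claim. The map is proper, because its $t$-component is within $3$ of $Dz$.

For injectivity, suppose $z\cdot(o+v)=o+v'$. Then $|z\cdot o-o|\le6$, so $z\cdot o-o=\varphi_K(t,\theta)$ with $|(t,\theta)|\le6+O(1/K)$. Since $6<2\pi$, all the numbers in \eqref{lattice} vanish. Thus $z_a=K^{w_a}t_a=\theta_{a,1}$, and $|z|\le7$. On the convex set $\{|z|\le7,\ |v|\le3\}$, the maps $\Theta-o$ converge in $C^1$ to a linear isometry, so they are injective for large $K$. Hence $z=0$ and $v=v'$.
\end{proof}

\subsection{A smooth distance to the orbit}

\begin{lem}\label{whitney}
Let $d$ be the distance to $O_K$. For large $K$ there is a smooth invariant function $F$ on $V$ with
\[
c^{-1}d^2\le F\le cd^2,\qquad|\nabla F|\le cd,\qquad|\nabla^2F|\le c,
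\]
such that $F=|v|^2$ on the tube $\{|v|\le2\}$, and $F=|x|^2$ where $|x|\ge3\sqrt wK$.
\end{lem}

\begin{proof}
We use Whitney's regularized distance in an invariant form. For $j\in\ZZ$, let $d_j$ be the convolution of $d$ with a fixed radial mollifier scaled to radius $2^j/10$. It is invariant, and $|d_j-d|\le2^j/10$, $|\nabla d_j|\le1$, $|\nabla^2d_j|\le c2^{-j}$. Let $b\ge0$ be a bump function supported in $[1/2,3]$ and equal to $1$ on $[0.9,2.1]$. Put $F_0=\sum_j4^jb(2^{-j}d_j)$. Only the terms with $0.4\le2^{-j}d\le3.1$ contribute, so $F_0$ satisfies the three estimates off $O_K$.

The function $|v|^2$ satisfies them on the tube, by Lemma \ref{tube}. The orbit lies in $\{|x|=\sqrt wK\}$ and projects onto the $t$-space, so $\big||x|-d\big|\le\sqrt wK$. Hence $|x|^2$ satisfies them where $|x|\ge2\sqrt wK$. Patch the three functions with the cutoffs $\eta(|v|-2)$ and $\eta(|x|/(\sqrt wK)-2)$. Their first and second derivatives are $O(d^{-1})$ and $O(d^{-2})$, so the estimates persist.
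\end{proof}

\section{Picture of one block}

Let $\nu\ge2$ be an integer, to be fixed in Lemma \ref{scale}, and put $m=2w+\nu$. Let $Y=V\times\RR^\nu=\RR^k\times\RR^m$, with coordinates $(t,x,y)$. The group $\RR^k$ acts trivially on $y$.

\subsection{Removing the rotation}

Let $\Omega(t)$ be the skew endomorphism of $\RR^m$ that multiplies $x_{a,l}$ by $iK^{w_a-l}t_a$ and kills $y$. These endomorphisms commute, and $\|\Omega(t)\|\le K^{w_k}|t|$. Write $(x,y)=re^{\Omega(t)}\omega$ with $r\ge0$ and $\omega\in S^{m-1}$. The action preserves $r\omega$, which identifies $Y/\RR^k$ with $\RR^m$.

Fix a smooth function $\zeta:\RR\to[0,1]$, supported in $(2,3)$ and equal to $1$ on $[7/3,8/3]$. With $u=\log_Kr$ and $W=w_k+4$, define
\[
A(r)=rK^{-W\zeta(u)^2},\qquad
B(r)=\exp\int_0^r\frac{\zeta(u)}2\,\frac{dr}r,\qquad
\chi(r)=1-\eta(u-2),
\]
\begin{equation}\label{gK}
g_K=dr^2+|dt|^2+A^2\,|d\omega+\chi\,\Omega(dt)\omega|^2 .
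\end{equation}
This is an invariant metric on $Y$. For $r\le K^2$ it is the Euclidean metric in $(t,x,y)$, and the action is by screw motions. For $r\ge K^3$ it is the Euclidean metric in $(t,r\omega)$, and the action is by translations. The substitution $\omega'=e^{\chi\Omega(t)}\omega$ shows that each level set of $r$ is the product of $\RR^k$ and a round sphere of radius $A\le r$.

\begin{lem}\label{unscrew}
There is an integer $N$, depending on $k$ and $m$, with the following property. For large $K$ and all $\lambda\in(0,1]$, the metric $g_K+\lambda^2B^2g_{S^N}$ satisfies
\[
r^2\Ric\ge-c/T,\qquad 2\le r^2\Delta\log r\le c\qquad\text{on }\{r\ge K^2\}.
\]
\end{lem}

\begin{proof}
Put $q=m-1$ and
\[
\alpha=rA'/A=1-2W\zeta\zeta',\qquad\beta=rB'/B=\zeta/2,\qquad H=q\alpha+N\beta-1 .
\]
Then $H=r^2\Delta\log r$. Let a dot denote $r\,d/dr$. We have $\dot\alpha,\dot\beta=O(1/T)$, and $|\alpha-1|\le c_1\zeta$ with $c_1=2W\max|\zeta'|$. Choose $N\ge4qc_1(1+c_1)$. Then $2\le q-1\le H\le c$.

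Where $\chi$ is constant, the metric is a doubly warped product times $\RR^k$. The eigenvalues of $r^2\Ric$ are $0$ along $\RR^k$, and
\begin{align*}
&N\beta(1-\beta)-q\alpha(\alpha-1)-q\dot\alpha-N\dot\beta&&\text{along }\partial_r,\\
&(q-1)K^{2W\zeta^2}-\alpha H-\dot\alpha&&\text{along }S^{q},\\
&(N-1)r^2/(\lambda B)^2-\beta H-\dot\beta&&\text{along }S^N .
\end{align*}
The first is at least $N\zeta/4-qc_1(1+c_1)\zeta-c/T\ge-c/T$. In the second, $\alpha H=q-1+O(\zeta)$ and $K^{2W\zeta^2}\ge1+T\zeta^2$. So it is at least $T\zeta^2-c\zeta-c/T$, which is bounded below by $-O(1/T)$. The third is positive, because $B\le K^{1/2}$ and $r\ge K^2$.

Where $\chi$ varies, $\zeta=1$ and so $AK^{w_k}\le1/K$. Write the metric as $dr^2+g_r$. By the Gauss and Codazzi equations, the radial, mixed and tangential parts of $\Ric$ are
\begin{gather*}
-\tfrac12\tr g_r''+\tfrac14|g_r'|^2,\qquad
\tfrac12(\operatorname{div}g_r'-d\tr g_r'),\\
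\Ric_{g_r}-\tfrac12g_r''+\tfrac12g_r'g_r^{-1}g_r'-\tfrac14(\tr g_r')g_r' .
\end{gather*}
Evaluate these on one level set, in the product coordinates $(t,\omega')$. The terms without derivatives of $\chi$ give the eigenvalues above. The only other term in $g_r'$ is
\[
2A^2\chi'\,\langle d\omega',\Omega(dt)\omega'\rangle .
\]
It is a sum of products of a parallel form $dt_a$ with a Killing form of the sphere. It is therefore trace-free and divergence-free, and the mixed part of $\Ric$ vanishes. Its norm is $O(AK^{w_k}|\chi'|)=O(K^{-1}r^{-1})$. The other terms in $g_r''$ have norm
\[
O\big((A|\chi''|+|A'\chi'|)K^{w_k}+(A\chi'K^{w_k})^2\big)=O(K^{-1}r^{-2}).
\]
Hence $r^2\Ric$ changes by $O(1/K)$.
\end{proof}

\subsection{The scale function}

In the tube of Lemma \ref{tube}, put $\xi=(v,y)\in V'\times\RR^\nu\cong\RR^m$ and $\sigma=|\xi|$. Using the cutoff $\eta(\sigma-1)$, change $g_K$ on $\{\sigma\le2\}$ to an invariant metric $g_K^*$ that equals $|dz|^2+|d\xi|^2$ on $\{\sigma\le1\}$. The change is $O(1/K)$ in $C^2$. With $\phi=1-\eta(\log_Kr-1)$, define an invariant function $\varrho\ge0$ by
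\[
\varrho^2=|y|^2+\phi F+(1-\phi)|x|^2 .
\]
By Lemma \ref{whitney}, $\varrho=\sigma$ on $\{\sigma\le2\}$ and $\varrho\ge1/c$ elsewhere. Moreover,
\begin{equation}\label{rho}
\varrho\ge|y|,\qquad|\varrho^2-r^2|\le cK^2,\qquad\varrho=r\ \text{ on }\{r\ge K^2\}.
\end{equation}

\begin{lem}\label{scale}
Let $\nu$ be large enough in terms of $k$. For large $K$ and all $\lambda\in(0,1]$, the metric $g_K^*+\lambda^2B^2g_{S^N}$ satisfies
\[
|\nabla\varrho|\le c,\qquad2\le\varrho^2\Delta\log\varrho\le c,\qquad\varrho^2\Ric\ge-c/T\qquad\text{on }\{\varrho>0\}.
\]
\end{lem}

\begin{proof}
By Lemma \ref{unscrew} we may assume $r\le K^2$, where $B=1$. There $g_K^*$ is flat except on $\{1\le\sigma\le2\}$, where its curvature is $O(1/K)$. This gives the third estimate.

The function $F-|x|^2$ is $O(K^2)$ and its gradient is $O(K)$. The function $\phi$ varies only where $r\ge K^{4/3}$. So the terms with derivatives of $\phi$ contribute $O(K^{-1/3})$ to $|\nabla\varrho|$ and to $\Delta\varrho^2$. The passage from $g_K$ to $g_K^*$ contributes $O(1/K)$. By Lemma \ref{whitney} there is thus a constant $c_2$, depending on $k$ but not on $\nu$, such that
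\[
|\nabla\varrho|\le c_2,\qquad|\Delta\varrho^2-2\nu|\le c_2
\]
for large $K$. Since $\varrho^2\Delta\log\varrho=\frac12\Delta\varrho^2-2|\nabla\varrho|^2$, any $\nu\ge2+c_2+2c_2^2$ works.
\end{proof}

We now fix $\nu$, hence $m$, and then $N$.

Every point of $Y$ starts an \emph{outgoing path}. It keeps $(t,x)$ fixed and increases $|y|$ along a straight line while $r\le K^2$, and afterwards follows $\partial_r$. It never decreases $\sigma$. If $\tau$ is its $g_K^*$-arclength, then \eqref{rho} gives
\begin{equation}\label{out}
\varrho\ge\tau/2,\qquad r\ge\tau/2,\qquad\text{and }|y|\ge\tau/2\text{ while }r\le K^2 .
\end{equation}

\subsection{Replacing $\RR^k$ by $G$}

In the tube we have $t=Dz+v_t$, where $v_t$ is the $t$-component of $v$. Define a smooth equivariant map $\Pi:Y\to\RR^k$ by
\[
D\Pi=Dz+\eta(1+\log_K\sigma)\,v_t\ \text{ on }\{\sigma\le1\},\qquad D\Pi=t\ \text{ elsewhere}.
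\]
Then $\Pi=z$ on $\{\sigma\le K^{-1}\}$. The cutoff has gradient $O(1/(T\sigma))$ and $\|D\|\le1/K$, so $D\Pi$ is $(1+c/T)$-Lipschitz.

Use $\Pi$ and the quotient map to identify $Y$ with $\RR^k\times(Y/\RR^k)$. Then $g_K^*$ is a quadratic form in $d\Pi$ and the differentials on $Y/\RR^k$, and its coefficients are functions on $Y/\RR^k$. A basis of the Lie algebra of $G$ turns the left-invariant Maurer--Cartan form into an $\RR^k$-valued form $\vartheta$. Substituting $\vartheta$ for $d\Pi$ gives a $G$-invariant metric on
\[
Y^G=G\times(Y/\RR^k).
\]
The functions $r,\sigma,|y|,\varrho,B$ make sense on $Y^G$, and every tangent vector $U$ satisfies
\begin{equation}\label{lip}
|D\vartheta(U)|\le(1+c/T)|U| .
\end{equation}
A path in $Y$ has a counterpart in $Y^G$ with the same speed and the same projection to $Y/\RR^k$, starting at any point of the corresponding fibre. So $Y^G$ also has outgoing paths satisfying \eqref{out}.

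Let $Y^\circ\subset Y$ be the compact set $\{|t|\le K^7,\ r\le K^7\}$.

\begin{lem}\label{nil}
For each large $K$ there is $\kappa(K)>0$ such that the following holds whenever the structure constants of the basis are at most $\kappa(K)$ in absolute value.
\begin{itemize}
\item[(1)] The estimates of Lemma \ref{scale}, with $1$ in place of $2$, hold for $Y^G\times S^N$ on $\{K^{-4}\le\varrho\le K^7\}$.
\item[(2)] Over $Y^\circ$, the diffeomorphism $\log\times\mathrm{id}:Y^G\to(Y,g_K^*)$ changes lengths by a factor between $1-1/K$ and $1+1/K$.
\end{itemize}
\end{lem}

\begin{proof}
Use a frame made of left-invariant fields on $G$ and coordinate fields on $Y/\RR^k$. The connection and curvature coefficients are polynomials in the structure constants, with coefficients smooth on $Y/\RR^k$. When the structure constants vanish, they are those of $g_K^*$. The factor $S^N$ enters only through the derivatives of $\log B$ and the term $(N-1)/(\lambda B)^2$, and the latter is unchanged. So (1) follows by compactness, uniformly in $\lambda$.

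In exponential coordinates, $\vartheta=\sum_{j\ge0}\frac{(-\operatorname{ad}z)^j}{(j+1)!}\,dz$. As the structure constants tend to $0$, this tends to $dz$ uniformly on bounded sets. This gives (2).
\end{proof}

\section{Gluing the blocks}

We choose integers $K_j$ and bases $(e^j_a)$ for $j\ge1$, with $K_{j+1}\in\{K_j,K_j+1\}$. Write $T_j$, $D_j$, $\vartheta^j$ for the associated objects, and $\kappa_j$ for the largest absolute value of a structure constant. Put
\[
\rho_1=1,\qquad\ell_j=K_j^4\rho_j,\qquad\rho_{j+1}=K_j^4\ell_j .
\]
The first basis is a small multiple of $(e_a)$, with $\kappa_1\le\kappa(K_1)$. The later ones are defined by
\begin{equation}\label{match}
\ell_{j+1}\vartheta^{j+1}=\ell_jD_j\vartheta^j,\qquad\text{that is,}\qquad e_a^{j+1}=K_{j+1}^4K_j^{4+w_a}e^j_a .
\end{equation}
By \eqref{weights}, $\kappa_{j+1}\le K_{j+1}^4K_j^{-11}\kappa_j\le\kappa_j/2$. Take $K_{j+1}=K_j+1$ if $\kappa_j\le\kappa(K_j+1)$, and $K_{j+1}=K_j$ otherwise. Then $K_j\to\infty$, and Lemma \ref{nil} applies for every $j$.

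The $j$th \emph{block} $X_j$ is the part $\{K_j^{-4}\le\varrho\le K_j^4\}$ of the space $Y^G$ built from $K_j$ and $(e^j_a)$. We multiply its lengths and its function $\varrho$ by $\ell_j$, so that $\rho_j\le\varrho\le\rho_{j+1}$ on $X_j$.

Near its inner boundary, $X_j$ is the product of $(G,\ell_j^2|\vartheta^j|^2)$ and a Euclidean annulus of inner radius $\rho_j$. Near its outer boundary, it is the product of $(G,\ell_j^2|D_j\vartheta^j|^2)$ and a Euclidean annulus of outer radius $\rho_{j+1}$. In both places $\varrho$ is the radius. By \eqref{match}, consecutive blocks fit together smoothly and $G$-equivariantly.

We close the first hole with the product $X_0$ of $(G,\ell_1^2|\vartheta^1|^2)$ and the ball $\{|\xi|\le1\}$ in $\RR^m$. On $X_0$ put $\varrho^2=h_0(|\xi|^2)$, where $h_0$ is a fixed smooth convex function with $h_0(0)>0$, $\frac12\le h_0'\le1$, and $h_0(x)=x$ near $1$. Then
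\[
\varrho\ge|\xi|,\qquad|\nabla\varrho|\le1,\qquad1\le m/2-2\le\varrho^2\Delta\log\varrho\le c .
\]
The outgoing paths in $X_0$ are the radial ones.

Let $(X,g_X)$ be the union of the $X_j$, $j\ge0$. It has the form $G\times Z$. Each $X_j/G$ with $j\geq1$ is a ball with a smoothly embedded ball removed, so $Z$ is simply connected by van Kampen's theorem.

Define $B$ on $X$ to be $1$ on $X_0$, and on $X_j$ to be the multiple of the earlier function $B$ that makes it continuous. It is smooth, being constant near each junction. It varies only where $\varrho=\ell_jr$, and there $d\log B/d\log\varrho\le1/2$. Hence $B\le c\sqrt\varrho$. Its value on the inner boundary of $X_j$ is at most $\sqrt{\rho_j}\le\ell_j$, so the parameter $\lambda$ of that block is at most $1$.

Consequently the metric $g_X+B^2g_{S^N}$, of dimension $n=k+m+N$, satisfies
\[
|\nabla\varrho|\le c,\qquad1\le\varrho^2\Delta\log\varrho\le c,\qquad\varrho^2\Ric\ge-c/T_j\ \text{ over }X_j\ (j\ge1),
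\]
with $c$ independent of $K_1$ and $j$. Over $X_0$, the negative part of $\Ric$ tends to $0$ with $\kappa_1$. Choose $K_1$ large and then $\kappa_1$ small. Proposition \ref{repair} now gives a $G$-invariant metric of positive Ricci curvature
\begin{equation}\label{final}
f(\varrho)^2\big(g_X+B^2g_{S^N}\big)+\lambda_0^2f(\varrho)^{2-n}g_{S^2}
\qquad\text{on}\qquad\Mt=X\times S^N\times S^2 .
\end{equation}
The group $G$ is cocompact on each sublevel set of $\varrho$. A path that leaves all of these sets has infinite length, since $|\nabla\varrho|\le c$ and $\int^\infty f=\infty$. So the metric is complete. Since $\Mt$ is simply connected, $M=\Gamma\backslash\Mt$ is an open manifold with $\Ric>0$ and $\pi_1(M)=\Gamma$.

\section{Picture at infinity}\label{infinity}

Let $\hat X=(X,f(\varrho)^2g_X)$, with base point $p_0=(1,0)\in X_0$. Consider any sequence $\Lambda\to\infty$. The function $\tau f(\tau)$ increases to infinity, and $\ell_{j+1}K_{j+1}^{-2}\le2\ell_jK_j^6$. So we can write
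\begin{equation}\label{scales}
\Lambda=\tau f(\tau),\qquad\tau=\ell_jR,\qquad K^{-2}\le R\le2K^6,\qquad K=K_j\to\infty .
\end{equation}
Below, $o(1)$ refers to this sequence, and $Y$ carries the metric $g_K$.

\subsection{Comparison with one block}

The collar $\{\sigma\le K_{j+1}^{-1}\}$ of $X_{j+1}$ is a Riemannian product. It therefore continues $X_j$, as a part of its own space $Y^G$, at least up to $r=K^7$. We define a map $P$ from $X_0\cup\dots\cup X_j$, so continued, to $Y$. Logarithms are taken in the basis $(e_a^j)$.
\begin{itemize}
\item On the continued block $X_j$, apply $\log\times\mathrm{id}$. Then, in the tube, apply $(z,\xi)\mapsto(z,\eta(4+\log_K|\xi|)\xi)$.
\item On $X_0\cup\dots\cup X_{j-1}$, send a point with $G$-coordinate $g$ to $(\log g)\cdot o$.
\end{itemize}
The two definitions agree on the inner boundary of $X_j$. The image of $P$ contains $Y^\circ$, and $P(p_0)=o$ and $P(Gp_0)=O_K$.

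\begin{lem}\label{compare}
The maps $P$ are pointed Gromov--Hausdorff approximations from $(\Lambda^{-1}\hat X,p_0)$ to $(R^{-1}Y,o)$, with errors tending to $0$ on balls of any fixed radius.
\end{lem}

\begin{proof}
\emph{Step 1: the metric $g_X$.} We claim that over $Y^\circ$, the map $P$ from $g_X$ to $\ell_j^2g_K$ expands lengths by at most $1+o(1)$.

On the continued block this follows from Lemma \ref{nil}(2), because the map in the tube is $(1+c/T)$-Lipschitz. On $X_i$ with $i<j$, formulas \eqref{lip} and \eqref{match} give $\ell_{i+1}|\vartheta^{i+1}(U)|\le(1+c/T_i)|U|$, where the factor is $1$ if $i=0$. By \eqref{match}, each further increase of the index at least halves the left side. So $\ell_j|\vartheta^j(U)|\le(1+o(1))|U|$ on all earlier blocks. Lemma \ref{nil}(2), applied along $O_K$, now proves the claim.

Away from the thin tube $\{\sigma\le K^{-3}\}$, the same lemma shows that $P$ is a diffeomorphism over $Y^\circ$ changing lengths by a factor $1+o(1)$.

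\emph{Step 2: the lower bound.} From now on, measure lengths in $\Lambda^{-1}\hat X$ and $R^{-1}Y$. For fixed $L$, the $L$-ball about $o$ eventually lies in the interior of $Y^\circ$, because $t$ and $r$ are $1$-Lipschitz for $g_K$. Over this ball $\varrho\le cL\tau$, so $f(\varrho)\ge(1-o(1))f(\tau)$ by Proposition \ref{repair}(1). Thus $P$ expands lengths by at most $1+o(1)$ over the ball.

A path can leave the preimage of the ball only when its image reaches the boundary of the ball. As $L$ is arbitrary, bounded balls about $p_0$ lie over bounded sets, and
\[
d(Pa,Pb)\le d(a,b)+o(1)
\]
for $a,b$ over a bounded set.

\emph{Step 3: the upper bound.} Put $h=|y|$ if $R\le K^{3/2}$, and $h=r$ otherwise. In the first case, bounded sets eventually lie in the Euclidean region $\{r\le K^2\}$. Fix $\delta\in(0,1)$.

By \eqref{rho}, over $\{h\ge\delta R\}$ we eventually have $\varrho\ge\delta\tau/2$. This set misses the thin tube, and $f(\varrho)/f(\tau)\to1$ over its bounded parts. So there $P$ changes lengths by a factor $1+o(1)$.

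Any two points of a bounded part of $\{h\ge\delta R\}$ are joined within $\{h\ge\delta R\}$ by a path at most $\pi\delta$ longer than their distance. To see this, note that the hypersurface $\{h=\delta R\}$ is the product of a Euclidean space and a sphere of radius at most $\delta$. Its Euclidean coordinate, $(t,x)$ in the first case and $t$ in the second, is $1$-Lipschitz on the ambient region. If a minimizing geodesic meets the hypersurface, replace the part between the first and last meetings by a shortest path in the hypersurface.

It remains to reach $\{h\ge\delta R\}$ from an arbitrary point, which we do by outgoing paths. By \eqref{out}, an outgoing path of $g_X$-length at most $2\rho$ has length in $\hat X$ at most
\[
\int_0^{2\rho}f(x/2)\,dx\le4\rho f(\rho).
\]
Crossing all the earlier blocks therefore costs at most
\[
\sum_{i\le j}4\rho_if(\rho_i)\le8\rho_jf(\rho_j)\le8\Lambda\sqrt{\rho_j/\tau}\le8\Lambda/K .
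\]
Reaching $h=\delta R$ inside the continued block costs at most $4\delta\tau f(\delta\tau)\le4\sqrt\delta\,\Lambda$. By Step 2, the images of these paths are correspondingly short. Altogether,
\[
d(a,b)\le d(Pa,Pb)+c\sqrt\delta+o(1).
\]
Since $\delta$ is arbitrary and $P$ is onto $Y^\circ$, the lemma follows.
\end{proof}

The same conclusion holds with $\Mt$ in place of $\hat X$. Indeed, \eqref{final} is a warped product over $\hat X$ whose two spheres have radius $O(\sqrt\varrho)$. On bounded balls this is $O(\sqrt\tau)=o(\Lambda)$.

\subsection{The limits}

\begin{lem}\label{cones}
If $R\le K^{3/2}$, then $(R^{-1}Y,o)$ converges to $\Cone_1$. If $R>K^{3/2}$ and $A(R)/R\to s$, then it converges to $\Cone_s$.
\end{lem}

\begin{proof}
In the first case, bounded balls are eventually Euclidean. In the second, $o$ has $t=0$ and $r=\sqrt wK$, which is negligible compared with $R$. Recall that $A\le r$ and
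\[
\Big|\frac{d\log(A/r)}{d\log r}\Big|\le c_1\zeta .
\]

If $s=0$, it follows that $A/R\to0$ uniformly on $\{r\le LR\}$, for each $L$. The map $(t,r):Y\to\Cone_0$ is $1$-Lipschitz, segments lift to paths of the same length, and the fibres have diameter at most $\pi A$. So the limit is $\Cone_0$.

If $s>0$, then $\zeta(\log_KR)^2=O(1/T)$. For fixed $\delta$, we get $\zeta\to0$ uniformly on $\{\delta R\le r\le R/\delta\}$. On this region $\chi$ is therefore constant and $A/r\to s$. In the coordinates $(t,r/R,\omega')$, the rescaled metric converges to that of $\Cone_s$. The path replacement in Step 3 applies both to $R^{-1}Y$ and to $\Cone_s$. It shows that removing $\{r<\delta R\}$ changes distances by at most $\pi\delta$, and the removed points are within $\delta$ of the rest. Letting $\delta\to0$ gives the claim.
\end{proof}

We can now state the result in full.

\begin{thm}[Main Theorem]\label{main}
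Let $\Gamma$ be a nontrivial finitely generated torsion-free nilpotent group of Hirsch length $k$. There are integers $m>w\geq1$ and an open manifold $M$ with $\Ric>0$ and $\pi_1(M)=\Gamma$ such that:
\begin{itemize}
\item[(1)] the asymptotic cones of $\Mt$ are exactly the spaces $\Cone_s$, $0\le s\le1$; in particular, $\Mt$ is conic at infinity;
\item[(2)] along some sequence of scales, $\Mt$ converges to $\RR^{k+m}$ and every $\Gamma$-orbit converges to $\RR^k\times(2\pi\ZZ)^w\times\{0\}$;
\item[(3)] $E(M,p)=1/2$ for every $p\in M$.
\end{itemize}
\end{thm}

\begin{proof}
(1) By Lemmas \ref{compare} and \ref{cones}, every sequence $\Lambda\to\infty$ has a subsequence along which the limit is some $\Cone_s$. On $[K^2,K^3]$, the function $A(R)/R$ takes every value in $[K^{-W},1]$. So every $s\in[0,1]$ occurs.

(2) Take $R=1$ and $j\to\infty$ in \eqref{scales}. Since $P(Gp_0)=O_K$, Proposition \ref{helix} shows that $Gp_0$ converges to $O_\infty$. As $\Gamma$ is cocompact in $G$, every $\Gamma$-orbit in $\Mt$ is at finite Hausdorff distance from a $G$-orbit over $Gp_0$. It therefore has the same limit.

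(3) Let $\tilde p$ be a lift of $p$, and use the scales of (2). Let $b$ be a standard generator of $(2\pi\ZZ)^w$, and choose $\gamma_j\in\Gamma$ with $\gamma_j\tilde p\to b$. Then $|\gamma_j|/\Lambda\to2\pi$. A shortest loop in $\gamma_j$ lifts to a minimizing geodesic from $\tilde p$ to $\gamma_j\tilde p$. Whichever loops are chosen, the midpoints of the lifts converge to $b/2$, since the limit is Euclidean. The point $b/2$ is at distance $\pi$ from the limit of $\Gamma\tilde p$. Hence $\operatorname{size}(\gamma_j)\ge(\pi-o(1))\Lambda$, and $E(M,p)=1/2$.
\end{proof}

Taking $\Gamma=\ZZ$ answers (Q1), and taking the integer Heisenberg group answers (Q2). We record two further consequences.

\begin{cor}
A finitely generated group is the fundamental group of an open manifold with $\Ric>0$ and universal cover conic at infinity if and only if it is virtually nilpotent.
\end{cor}

\begin{proof}
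Necessity is \cite{Milnor,Gromov}. For sufficiency we pass to finite extensions in the standard way; compare \cite{Wilking}. Let $\Gamma'$ be finitely generated and virtually nilpotent. It has a torsion-free nilpotent normal subgroup $\Gamma$ with finite quotient $\Phi$, and it embeds in the wreath product $\Gamma^\Phi\rtimes\Phi$. Let $\Mt$ be given by Theorem \ref{main}, or be a paraboloid if $\Gamma$ is trivial.

Embed $\Phi$ in some $SU(l)$, $l\geq2$, carrying a bi-invariant metric. The wreath product acts freely, properly and isometrically on $\Mt^{\Phi}\times SU(l)$. This manifold is simply connected and has $\Ric>0$. Its asymptotic cones are products of metric cones, hence metric cones.
\end{proof}

The theorem of \cite{Pan26} says the following. If $E(M,p)\ne1/2$ and $\pi_1(M)$ has a torsion-free nilpotent subgroup of finite index and step $l$, then in some asymptotic cone of $\Mt$ the base point has an isometric $\RR$-orbit of Hausdorff dimension at least $l$. Here too the hypothesis on $E$ is necessary.

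\begin{cor}
For the manifolds of Theorem \ref{main}, whatever the step of $\Gamma$, every isometric $\RR$-orbit of the base point in an asymptotic cone of $\Mt$ has Hausdorff dimension at most $1$.
\end{cor}

\begin{proof}
For $s<1$, the isometries of $\Cone_s$ preserve the convex subset $\RR^k\times\{0\}$, which consists of the points with no smooth neighbourhood. So for every $s$ the orbit is that of a one-parameter group of Euclidean motions. It is a point or a smooth curve.
\end{proof}

\section{Further questions}

The dimension $k+m+N+2$ of our examples is large, and we have not tried to reduce it. What is the least dimension of an open manifold with $\Ric\ge0$, fundamental group $\ZZ$ and escape rate $1/2$?

The cone $\Cone_0$ has lower dimension than the other $\Cone_s$, and we use this collapse to remove the rotation. Is there a conic universal cover whose asymptotic cones all have the same dimension, smaller than that of the manifold, and whose deck group is the Heisenberg group?

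Finally, Baik and Clavier \cite{BC} determine every geometric limit of one-generator subgroups of $\mathrm{PSL}_2(\RR)$. The corresponding problem here is to decide which closed groups of Euclidean motions arise as blow-down limits of a deck group $\ZZ$. Theorem \ref{main} shows that their orbits need not be connected.

\end{document}
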